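\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Masses admitting a ground state]{On the set of masses admitting a ground state\\ for the focusing NLS on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the set of masses at which the subcritical focusing NLS energy on a metric graph has a ground state. For graphs with at least three half-lines, we prove that it is a finite union of closed intervals staying away from zero. Conversely, every such union without isolated points is the set of masses of some graph. This answers in the negative the question of Adami, Serra and Tilli on the existence of a single mass threshold. We also characterize the noncompact graphs that have ground states of all large masses.
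\end{abstract}

\maketitle

\section{Introduction}

When a nonlinear wave equation conserves an energy and a mass, the minimizers of the energy at given mass, or \emph{ground states}, are the first candidates for stable standing waves. For the focusing nonlinear Schr\"odinger (NLS) equation on the line, with a subcritical power, solitons provide a ground state of every mass. On a network, the usual model for branched traps and optical junctions (see \cite{KNP}), the lengths of the edges break scale invariance, and a ground state may exist for one mass and not for another. So every metric graph $\G$ comes with a set $\M(\G)\subset(0,\infty)$ of masses admitting a ground state. We ask which sets arise in this way.

The first example was given by Adami, Cacciapuoti, Finco and Noja \cite{ACFN}: for the cubic equation on the star with three half-lines, $\M(\G)$ is empty. Adami, Serra and Tilli \cite{AST1} extended this to graphs in which every point is joined to infinity by two edge-disjoint paths, the only exceptions being the line and the line carrying a tower of bubbles. In \cite{AST2} they showed that lengths matter as well. They proved that a compact part with small diameter and large total length can prevent existence in a range of masses. They also proved that a star made of at least three half-lines and one terminal edge has a sharp threshold, namely $\M(\G)=[\mu^*,\infty)$. They posed as an open problem whether this threshold phenomenon is valid on a generic graph.

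Large masses were studied, in the cubic case, by Berkolaiko, Marzuola and Pelinovsky \cite{BMP}. Ground states exist if there is a terminal edge, or a loop attached to a single edge. If there is no terminal edge and no loop attached to one or two edges, none of their edge-localized states is a ground state. The case of a loop attached to two edges was left undecided.

In this paper we settle both questions, for every subcritical power. Theorem \ref{large} says exactly which graphs have ground states of large mass. Theorem \ref{finite} says that, with at least three half-lines, $\M(\G)$ is a finite union of closed intervals bounded away from zero. Our main result, Theorem \ref{main}, says that the number and the endpoints of these intervals can be prescribed at will. In particular the threshold phenomenon fails, even on open sets of edge lengths and in the presence of a terminal edge.

Our starting point is the idea of \cite{ACFN}: cut the graph so that two edges become a line, compare the pieces with solitons, and ask how the mass is best shared among them. We perform the cut along two paths issuing from a maximum point, and we keep track of what the rest of the graph costs. The comparison is done through the classical Modica--Mortola inequality (see \cite{Mo}), and is a quantitative form of the count of preimages in \cite{AST1}. The sharing of mass then allows us to use the star of \cite{ACFN} as a tool: it traps no mass, and when it has many edges it acts as a Dirichlet condition. To its vertex we attach blocks that trap mass only in arbitrarily narrow windows. The construction of these blocks is the main new step.

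\section{Preliminaries}

We collect here the notation and the known facts that we need.

\medskip\noindent
1. A \emph{graph} $\G$ is a connected metric graph with finitely many edges, at least one of which is a half-line. Loops and multiple edges are allowed, and vertices of degree two are erased. The \emph{core} is the compact set left after removing the open half-lines. We fix $2<p<6$, set $\beta=\frac{p-2}{6-p}$, and consider
$$
E(u)=\frac12\|u'\|^2-\frac1p\|u\|_p^p,\qquad u\in H^1(\G),
$$
where $\|\cdot\|$ is the $L^2$-norm and functions in $H^1(\G)$ are continuous. The \emph{mass} of $u$ is $\|u\|^2$. Since $E(|u|)\le E(u)$, we only consider nonnegative functions. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $p$, and $X\simeq Y$ means $cY\le X\le CY$.

\medskip\noindent
2. On the line, the least energy at mass $\mu$ is $\E(\mu)=-\theta\mu^{2\beta+1}$, with $\theta>0$. It is attained by the soliton
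$$
\phi_\lambda(x)=\Big(\frac{p\lambda}2\Big)^{\frac1{p-2}}\Big(\cosh\frac{(p-2)\sqrt\lambda\,x}{2}\Big)^{-\frac2{p-2}}
$$
with $\lambda=\omega(\mu):=-2\E'(\mu)$. We measure energies from this level, setting
$$
\Phi(u)=E(u)-\E(\|u\|^2),\qquad f_\G(\mu)=\inf\{\Phi(u):\|u\|^2=\mu\}.
$$
The function $f_\G+\E$ is concave, so $f_\G$ is continuous. By \cite{AST2} (see Corollary 3.4 there), $f_\G\le0$ and
\begin{equation}\label{crit}
\mu\in\M(\G)\iff \Phi(u)\le0\ \text{ for some $u$ of mass $\mu$}.
\end{equation}
A ground state is positive and satisfies Kirchhoff's conditions at the vertices. On every edge it solves
\begin{equation}\label{ode}
u''=W_\lambda'(u),\qquad W_\lambda(s)=\frac\lambda2s^2-\frac1ps^p,
\end{equation}
where the multiplier $\lambda$ is given by
\begin{equation}\label{mult}
\lambda\|u\|^2=\Big(1-\frac2p\Big)\|u\|_p^p-2E(u).
\end{equation}
On a half-line it is therefore a translate of $\phi_\lambda$. On each edge $e$, the quantity $h_e=\frac12(u')^2-W_\lambda(u)$ is constant.

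\medskip\noindent
3. A \emph{rooted graph} is a compact connected metric graph $K$ with a vertex $o$ at which all functions are required to vanish. We define $f_K$ as above. It is continuous, the infimum is attained, and minimizers satisfy \eqref{ode}, \eqref{mult} and Kirchhoff's conditions away from $o$. We set $\M(K)=\{f_K\le0\}$.

Let $K^\sigma$ be obtained by multiplying all lengths by $\sigma^{-\beta}$. Then
$$
f_{K^\sigma}(\sigma\mu)=\sigma^{2\beta+1}f_K(\mu),
$$
and corresponding minimizers have the same ratio $\lambda/\omega$.

\medskip\noindent
4. If $u$ has mass $m\in(0,\mu)$, then
\begin{equation}\label{share}
E(u)>\frac m\mu\,E\big(\sqrt{\mu/m}\;u\big),\qquad \E(m)>\frac m\mu\,\E(\mu).
\end{equation}
Hence, if $K$ is obtained by gluing rooted graphs $K_j$ at their roots, then $f_K=\min_jf_{K_j}$, and every minimizer is supported in a single $K_j$.

Finally, let $u$ be a minimizer of mass $\mu$. Stretch a bounded edge $e$ linearly, increasing its length by $\delta$, and multiply the resulting function by a constant so that its mass is $\mu+\eta$. For the function $\tilde u$ obtained in this way, differentiation of $E+\frac\lambda2\|\cdot\|^2$ gives
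\begin{equation}\label{var}
\Phi(\tilde u)=\Phi(u)-h_e\,\delta+\tfrac12\big(\omega(\mu)-\lambda\big)\eta+O(\delta^2+\eta^2).
\end{equation}
If several edges are stretched, their contributions add up.

\section{Results}

Two kinds of subgraph will play a role.

\begin{definition}
A \emph{tower} with \emph{base} $v_k$, $k\ge0$, consists of distinct vertices $v_0,\dots,v_k$, a loop at $v_0$ and, for $1\le i\le k$, two edges of equal length joining $v_{i-1}$ to $v_i$. No other edge may meet $v_0,\dots,v_{k-1}$.

A \emph{bud} consists of two loops at a vertex $v$ and of a bounded edge, the \emph{stem}, joining $v$ to another vertex. No other edge may meet $v$.
\end{definition}

Given $u\ne0$ of mass $\mu$, we write
$$
\Lambda=\max u,\qquad \kappa^2=\frac2p\Lambda^{p-2},\qquad W=W_{\kappa^2},
$$
so that $\phi_{\kappa^2}(0)=\Lambda$ and $W\ge0$ on $[0,\Lambda]$. We also set
$$
\Psi(s)=\int_0^s\sqrt{2W},\qquad \psi=\Psi(u),\qquad q=\frac12(u')^2+W(u).
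$$
Then $q\ge|\psi'|$, so the integral of $q$ along a path is at least the variation of $\psi$ along it.

Let $m$ be the mass of $\phi_{\kappa^2}$. Since $\E(m)+\frac12\kappa^2m=2\Psi(\Lambda)$ and $\E'(m)=-\frac12\kappa^2$, the concavity of $\E$ gives $\E(\mu)\le2\Psi(\Lambda)-\frac12\kappa^2\mu$. Therefore
\begin{equation}\label{key}
\Phi(u)\ge\int q\,dx-2\Psi(\Lambda).
\end{equation}
We call a point \emph{free} if it is the origin of two non-overlapping paths, each of which goes to infinity or ends at a zero of $u$. If a maximum point is free, then $\Phi(u)\ge0$ by \eqref{key}. In particular $\Phi\ge0$ on every star with at least two half-lines, which is the lower bound of \cite{ACFN}.

\begin{lemma}\label{basic}
Let $u$ have mass $\mu>0$ and $\Phi(u)\le0$, on a graph or on a rooted graph.
\begin{itemize}
\item[(a)] $\kappa\simeq\mu^\beta$, $\ \|u'\|^2\le C\kappa\Lambda^2$, and $|\{u\ge\Lambda/2\}|\le C/\kappa$.
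\item[(b)] There is $C_0=C_0(p)$ such that $\int_Iq\ge\frac9{10}\psi(y)$ for every segment $I$ with endpoint $y$ and with $\mu^\beta|I|\ge C_0$.
\end{itemize}
If the graph has at least three half-lines, then also:
\begin{itemize}
\item[(c)] No maximum point is free. The maximum is attained in the core, and the length of the core is at least $c\mu^{-\beta}$.
\item[(d)] If a maximum point lies on a bud whose loops have length $\ell$, then $\mu^\beta\ell<2C_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) From $E(u)\le\E(\mu)$ and $\frac2p\|u\|_p^p\le\kappa^2\mu$ we get $\kappa^2\ge2\theta\mu^{2\beta}$ and $\|u'\|^2\le\kappa^2\mu$. Moreover $\Lambda^2\le2\|u\|\|u'\|\le2\kappa\mu$. Since $\Lambda^2/\kappa\simeq\kappa^{1/\beta}$, it follows that $\mu\simeq\kappa^{1/\beta}\simeq\Lambda^2/\kappa$. All three claims follow.

(b) By the explicit form of $W$,
\begin{equation}\label{WPsi}
W\ge c\kappa\Psi\quad\text{on }[0,\Lambda/2].
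\end{equation}
If $C_0$ is large, then $u<\Lambda/2$ on at least half of $I$, by (a). So $\int_Iq\ge c\kappa|I|\min_I\psi\ge9\min_I\psi$. On the other hand $\int_Iq\ge\psi(y)-\min_I\psi$. The two bounds give the claim.

(c) Suppose that a maximum point is free. By \eqref{key}, $q=|\psi'|$ on the two paths and $q=0$ elsewhere. In both cases $|u'|\le\sqrt{2W(u)}\le\kappa u$, so $u>0$ everywhere by Gronwall's lemma. Far out on a third half-line we have $q=0$, so there $u$ is a positive constant, which is absurd.

Points on half-lines are free, so the maximum is attained in the core. If the core has length $\ell$, the oscillation of $u$ on it is at most $C(\kappa\ell)^{1/2}\Lambda$. For small $\kappa\ell$ this gives $\psi>\frac23\Psi(\Lambda)$ on the core. Then three half-lines contribute more than $2\Psi(\Lambda)$ to $\int q$, against \eqref{key}.

(d) From the maximum point draw a path to infinity and a path to $v$, not overlapping each other and avoiding one of the loops. They contribute at least $2\Psi(\Lambda)-\psi(v)$. If $\mu^\beta\ell\ge2C_0$, the two halves of the unused loop contribute at least $\frac95\psi(v)$. So $u(v)=0$ by \eqref{key}, and the maximum point is free, against (c).
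\end{proof}

\begin{theorem}\label{large}
For every graph $\G$ there is $\mu_1$ such that $[\mu_1,\infty)$ is either contained in $\M(\G)$ or disjoint from it. The first alternative occurs if and only if one of the following holds:
\begin{enumerate}
\item $\G$ has a vertex of degree one;
\item $\G$ contains a tower whose base has degree three;
\item $\G$ is the line, or consists of a tower and two half-lines attached to its base.
\end{enumerate}
\end{theorem}

\begin{proof}
We first prove existence, using \eqref{crit}. In case (1), the half soliton of mass $\mu$ has energy $4^\beta\E(\mu)<\E(\mu)$. For large $\mu$ it can be cut off, keeping the mass and the strict inequality, so as to fit in the edge at the vertex of degree one.

Let $\phi=\phi_{\omega(\mu)}$. Its restriction to $[-d,d]$ can be folded onto any tower of total length $2d$. In case (3) we place the two tails on the half-lines and obtain $\Phi=0$, as in \cite{AST1}.

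In case (2) we replace the two tails by the single function $\phi(d+x/2)$, $x\ge0$. This preserves the mass and the $L^p$-norm, and lowers the energy by
$$
\frac38\int_{|x|>d}(\phi')^2\ge c\,\mu^{2\beta+1}e^{-2\sqrt{\omega(\mu)}\,d}
$$
for large $\mu$. The third edge at the base contains a segment $[0,\ell]$. Cutting off on $[\ell/2,\ell]$ and restoring the mass costs $O(\mu^{2\beta+1}e^{-2\sqrt{\omega(\mu)}(d+\ell/4)})$. So $f_\G(\mu)<0$ for large $\mu$.

Now assume that (1)--(3) all fail, so that every vertex has degree at least three. Let $u>0$ be a ground state of large mass. Every end of an edge at a vertex $y$ carries a segment of fixed length, and these segments do not overlap. By Lemma \ref{basic}(b), each of them contributes at least $\frac9{10}\psi(y)$ to $\int q$. Let $e$ be an edge containing a maximum point.

If $e$ is not a loop, then $\int_eq\ge2\Psi(\Lambda)-\sum_y\psi(y)$, where $y$ runs over the finite endpoints of $e$. At each $y$, two further ends contribute $\frac95\psi(y)$. This contradicts \eqref{key}.

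So $e$ is a loop. Let $T$ be the largest tower with loop $e$, and let $a$ be its base. Then $\int_Tq\ge2\Psi(\Lambda)-2\psi(a)$, and \eqref{key} gives
\begin{equation}\label{rest}
\int_{\G\setminus T}q\le2\psi(a).
\end{equation}
Hence the degree of $a$ is at most four. Since (2) fails, it equals four. The two remaining ends at $a$ belong to distinct edges $e_1,e_2$, because $\G$ is not compact. They are not both half-lines, because (3) fails.

If $e_i$ is a half-line, it contributes at least $\psi(a)$. If it ends at a vertex $b_i$, it contributes at least $\psi(a)-\psi(b_i)$. Unless $e_1$ and $e_2$ end at the same vertex, two further ends at each $b_i$ contribute $\frac95\psi(b_i)$, against \eqref{rest}. So both edges end at a vertex $b$. By the maximality of $T$, their lengths $\ell_1,\ell_2$ are different.

Orient both edges from $a$ to $b$, and set
$$
S_i=\int_{e_i}q-\psi(a)+\psi(b)=\frac12\int_{e_i}\big(u'+\sqrt{2W(u)}\big)^2 .
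$$
A third end at $b$ contributes $\frac9{10}\psi(b)$, so \eqref{rest} gives $S_1+S_2\le\frac{11}{10}\psi(b)$. Since $S_i\ge2(\psi(b)-\min_{e_i}\psi)$, we get $\psi\ge\frac9{20}\psi(b)$ on both edges. By \eqref{WPsi}, $W(u)\ge c\kappa\psi(b)$ on $Z_i=e_i\cap\{u<\Lambda/2\}$. Therefore
$$
\int_{Z_i}\Big(1+\frac{u'}{\sqrt{2W(u)}}\Big)^2\le\frac C\kappa .
$$
The integral of $u'/\sqrt{2W(u)}$ over $Z_i$ equals the integral of $(2W)^{-1/2}$ from $\min(u(a),\Lambda/2)$ to $\min(u(b),\Lambda/2)$, so it does not depend on $i$. By the Cauchy--Schwarz inequality, $|Z_1|-|Z_2|\to0$ as $\mu\to\infty$. But $|Z_i|\to\ell_i$ by Lemma \ref{basic}(a), a contradiction.
\end{proof}

\begin{theorem}\label{finite}
If $\G$ has at least three half-lines, then $\M(\G)$ is bounded away from zero and is a finite union of closed intervals, some of which may be points.
\end{theorem}

\begin{proof}
By Lemma \ref{basic}(c) and Theorem \ref{large}, it is enough to study $\M(\G)\cap I$ for a compact interval $I\subset(0,\infty)$.

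Consider the finite-dimensional parameter $z$ formed by a number $\lambda>0$, by Cauchy data for \eqref{ode} on each bounded edge, and by a translation of $\phi_\lambda$ for each half-line. Let $O$ be the open set on which the solutions on the closed bounded edges exist and are positive. The values and the derivatives at the vertices, the mass and $\Phi$ are real-analytic on $O$. Let $Z\subset O$ be the semianalytic set on which continuity and Kirchhoff's conditions hold, $\Phi\le0$, and the mass is in $I$. By \eqref{crit}, $\M(\G)\cap I$ is the image of $Z$ under the mass.

The set $Z$ is compact. Indeed, by Lemma \ref{basic}(a) and \eqref{mult}, the corresponding functions are bounded in $H^1$, and $\lambda$ stays in a compact subset of $(0,\infty)$. So any sequence of them has a subsequence converging locally in $C^1$ on each edge to a nonnegative solution. This solution is not zero, by Lemma \ref{basic}(a),(c). Hence it is positive, by Kirchhoff's conditions and uniqueness for \eqref{ode}. Thus the translations converge too, and the limit lies in $Z$.

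A compact semianalytic set has finitely many connected components \cite[Section 2]{BM}. The image of each of them is a compact interval.
\end{proof}

To prove the converse we need a compactness lemma. In it, edges whose length tends to zero are contracted in the limit, and the other bounded edges are identified with their limits by linear maps.

\begin{lemma}\label{comp}
Let $\G_n$ be graphs whose cores have the same combinatorial structure and converging edge lengths. Suppose that one of the following holds:
\begin{itemize}
\item[(A)] they have the same $N\ge3$ half-lines, and $\G_\infty$ is the limit graph;
\item[(B)] they have $N_n\to\infty$ half-lines, all attached to a vertex $o$, and $\G_\infty$ is the limit core, rooted at $o$.
\end{itemize}
Let $u_n\in H^1(\G_n)$ satisfy $\Phi(u_n)\le0$ and $\|u_n\|^2\to\mu\in(0,\infty)$. Then $\mu\in\M(\G_\infty)$.

If moreover $f_{\G_\infty}(\mu)=0$, then a subsequence converges, locally uniformly on $\G_\infty$, to a minimizer $u$ of mass $\mu$. Along it, $E(u_n)\to E(u)$ and $\|u_n\|_p\to\|u\|_p$.
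\end{lemma}

\begin{proof}
By Lemma \ref{basic}(a),(c), the $H^1$-norms are bounded, and the maxima are attained in the core and bounded away from zero. So a subsequence converges weakly and locally uniformly to some $u\ne0$ on $\G_\infty$, of mass $m\le\mu$. In case (B), $u(o)=0$ because $N_nu_n(o)^2\le\|u_n\|_{H^1}^2$. We claim that
\begin{equation}\label{split}
\liminf E(u_n)\ge E(u)+\E(\mu-m).
\end{equation}
On the core, the mass and the $L^p$-norm converge, and $E$ is lower semicontinuous. In case (B) the half-lines form a star, on which $\Phi\ge0$, and \eqref{split} follows.

In case (A), let $v_n=u_n-u$ on a half-line. By the Brezis--Lieb lemma, the mass and the energy of $u_n$ there are, up to $o(1)$, the sums of those of $u$ and of $v_n$. Since $v_n(0)\to0$, \eqref{key} gives $\Phi(|v_n|)\ge-o(1)$. We sum over the half-lines and use the subadditivity of $\E$ to obtain \eqref{split}.

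By \eqref{split} and \eqref{share}, $E(u)\le\E(\mu)-\E(\mu-m)\le\frac m\mu\E(\mu)$. By \eqref{share} again, $\Phi(\sqrt{\mu/m}\,u)\le0$, with strict inequality if $m<\mu$. This proves the first assertion.

If $f_{\G_\infty}(\mu)=0$, then $m=\mu$ and $\Phi(u)=0$. No mass is lost, so the $L^p$-norms converge. The energies converge by \eqref{split} and $\Phi(u_n)\le0$.
\end{proof}

We now construct the blocks. We first tune a graph so that it barely admits ground states. Then we truncate its half-lines at a large distance $L$. The truncation costs about $e^{-2\sqrt{\omega(\mu)}L}$, a quantity so steep in $\mu$ that it selects the largest of the available masses.

\begin{prop}\label{window}
For every $\ve>0$ there is a rooted graph $K$, made of a bud and of three edges joining its stem to the root, with the following properties.
\begin{enumerate}
\item $\M(K)$ is a nonempty compact subset of $(0,\infty)$, and its minimum $a$ and maximum $b$ satisfy $b<(1+\ve)a$.
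\item Every minimizer of mass $a$ has $\lambda>\omega(a)$, and every minimizer of mass $b$ has $\lambda<\omega(b)$.
\end{enumerate}
In particular, by \eqref{var}, $f_K<0$ just to the right of $a$ and just to the left of $b$.
\end{prop}

\begin{proof}
In this proof, constants are independent of $\delta$ and $L$.

\smallskip\noindent\emph{Step 1: a critical graph.}
Let $B_t$ consist of a bud, with loops of length one and stem of length $t$, and of three half-lines attached to the other end $w$ of the stem. Every point of $B_0$ is free, so $\M(B_0)=\emptyset$.

For some $t$, $\Phi$ takes negative values on $B_t$. Indeed, take a compactly supported function on the half-line with $\Phi<0$, and rescale it to a very large width. Place it on a long stem, with origin at the vertex of the loops, and extend it by a constant on the loops. Their length is negligible with respect to the width, so $\Phi$ stays negative.

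Let $t_*$ be the infimum of such $t$. By Lemma \ref{basic}(c),(d), all the sets $\M(B_t)$ with $t\le t_*+1$ lie in a fixed compact interval of $(0,\infty)$. By Lemma \ref{comp}, $\M(B_{t_*})$ is nonempty and compact, so $t_*>0$. Negative values of $\Phi$ persist under small changes of the lengths, and thus
\begin{equation}\label{pos}
\Phi\ge0\quad\text{on }H^1(B_{t_*}).
\end{equation}

Let $\bar\mu=\max\M(B_{t_*})$, and let $\bar u$ be a ground state of this mass. By \eqref{pos} and \eqref{var}, its multiplier is $\omega(\bar\mu)=:\bar k^2$. So $\bar u=\phi(\cdot+y_j)$ on the $j$-th half-line, where $\phi$ is the soliton of mass $\bar\mu$ and $|y_j|=y$ does not depend on $j$.

If some $y_j\le0$, this half-line and another one would already carry a mass at least $\bar\mu$, which is impossible. Hence $y_j=y>0$ for all $j$. By Kirchhoff's condition at $w$, on the stem we have
$$
h_e=\tfrac92\phi'(y)^2-\tfrac12\phi'(y)^2>0 .
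$$

\smallskip\noindent\emph{Step 2: truncation.}
For small $\delta>0$, let $K_{\delta,L}$ be the rooted graph obtained from $B_{t_*+\delta}$ by cutting the half-lines at distance $L$ from $w$ and identifying the three cut points with the root. Functions on it extend by zero to $B_{t_*+\delta}$.

Stretch the stem of $\bar u$ by $\delta$, and cut $\bar u$ off on $[L-1,L]$. By \eqref{var}, for $L\ge1$ we get a function on $K_{\delta,L}$ with
\begin{equation}\label{up}
\Phi\le-c\delta+Ce^{-2\bar kL}.
\end{equation}
So $L_\delta=\inf\{L:\inf f_{K_{\delta,L}}<0\}$ is finite. Moreover $L_\delta\to\infty$ as $\delta\to0$. Otherwise Lemma \ref{comp} would produce a ground state on $B_{t_*}$ with compact support.

On $K_{\delta,L_\delta}$ we have $\Phi\ge0$. Letting $L\downarrow L_\delta$ and using the compactness of the graph, we find a nonzero function with $\Phi=0$. Let $u_\delta$ be any such function and $\mu_\delta$ its mass. By \eqref{var}, its multiplier is $\omega(\mu_\delta)=:k_\delta^2$. By Lemma \ref{comp} and the positivity of ground states on $B_{t_*}$,
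$$
\limsup_{\delta\to0}\mu_\delta\le\bar\mu,\qquad u_\delta(w)\ge c .
$$

Parametrize one of the three edges starting from the root, and let $s=u_\delta'(0)$. Since $u_\delta''\le k_\delta^2u_\delta$, we have $u_\delta(x)\le s\sinh(k_\delta x)/k_\delta$. Hence $s\ge ce^{-k_\delta L_\delta}$.

Extend $u_\delta$ by zero, and let $\chi=(1-|x|)_+$ be centered at the cut point of this edge. Integration by parts gives
$$
\Phi(u_\delta+\tau\chi)\le-\tau s+C\tau^2,\qquad 0\le\tau\le1 .
$$
Choose for $\tau$ a small multiple of $e^{-k_\delta L_\delta}$, and then shrink the stem back to length $t_*$, which changes $\Phi$ by $O(\delta)$. By \eqref{pos} we obtain the first of the inequalities
$$
e^{-2k_\delta L_\delta}\le C\delta\le C'e^{-2\bar kL_\delta}.
$$
The second follows from \eqref{up} with $L=L_\delta$. Thus $k_\delta\ge\bar k-C/L_\delta$. We conclude that $\mu_\delta\to\bar\mu$, however $u_\delta$ is chosen.

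\smallskip\noindent\emph{Step 3: choice of $L$.}
Let $J\ni\bar\mu$ be an open interval with $\sup J<(1+\ve)\inf J$. By Step 2, we can fix $\delta$ so that $\M(K_{\delta,L_\delta})\subset J$. By compactness, the nonempty sets $\M(K_{\delta,L})$ also lie in $J$ for all $L$ slightly larger than $L_\delta$. This gives (1).

These sets increase with $L$, so their minimum $a(L)$ and their maximum $b(L)$ are monotone. By Lebesgue's theorem, we can choose $L$ at which both are differentiable.

Let $u$ be a minimizer of mass $a(L)$. It is positive away from the root, so $h_e=\frac12u'(0)^2>0$ on each of the three edges at the root. Let $h$ be the sum of these three numbers. Change the length of the three edges to $L+\tau$, and the mass to $a(L+\tau)$. By continuity, $f_{K_{\delta,L+\tau}}$ vanishes at this mass. So \eqref{var} gives, for $\tau$ of both signs,
$$
0\le-h\tau+\tfrac12\big(\omega(a(L))-\lambda\big)\,a'(L)\,\tau+o(\tau).
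$$
Hence $(\omega(a(L))-\lambda)\,a'(L)=2h>0$. Since $a'(L)\le0$, we get $\lambda>\omega(a(L))$. The same argument, with $b'(L)\ge0$, proves the statement at $b(L)$.
\end{proof}

We call \emph{block} any rescaling of a graph given by Proposition \ref{window}.

\begin{theorem}\label{main}
Let $A\subset(0,\infty)$ be a finite union of closed intervals of positive length, possibly unbounded, with $\inf A>0$. Then there is a graph $\G$ with at least three half-lines, all attached to the same vertex, such that
$$
\M(\G)=A .
$$
Moreover $f_\G<0$ in the interior of $A$, and $\G$ has a terminal edge if $A$ is unbounded.
\end{theorem}

\begin{proof}
If $A$ is empty, take a star with three half-lines. Otherwise, let $c_1,\dots,c_r$ be the finite endpoints of the components of $A$.

\smallskip\noindent\emph{Step 1: a rooted model.}
For each $j$ choose a block $K_j$ with $c_j=\min\M(K_j)$ if $c_j$ is a left endpoint, and $c_j=\max\M(K_j)$ if it is a right endpoint. We take it so narrow that $\M(K_j)\setminus\{c_j\}$ lies in the interior of the component of $A$ containing $c_j$.

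If $A$ is unbounded, we also take a segment of length $\ell$, rooted at one end. Its function $f$ is negative at all large masses, as in Theorem \ref{large}. By Lemma \ref{basic}(a) and $\Lambda^2\le\ell\|u'\|^2$, its masses satisfy $\mu^\beta\ell\ge c$. So for small $\ell$ they lie in the interior of the unbounded component of $A$.

The interior points of $A$ at which none of these functions $f$ is negative form a compact set. We cover it by finitely many open sets $\{f_{K'}<0\}$, where each $K'$ is a block with $\M(K')$ contained in the interior of $A$.

For $\sigma\in(0,\infty)^r$, replace each $K_j$ by $K_j^{\sigma_j}$, and glue all the graphs just chosen at their roots. Call the result $K(\sigma)$. Let $A(\sigma)$ be obtained from $A$ by moving each $c_j$ to $\sigma_jc_j$. By items 3 and 4 of Section 2, for $\sigma$ close to $\mathbf 1=(1,\dots,1)$ we have $\M(K(\sigma))=A(\sigma)$, and $f_{K(\sigma)}<0$ in the interior of $A(\sigma)$. Moreover, the minimizers of mass $c_j$ on $K(\mathbf 1)$ are those of $K_j$.

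\smallskip\noindent\emph{Step 2: replacing the root by a star.}
Let $\G_N(\sigma)$ be obtained by attaching $N\ge3$ half-lines to the root of $K(\sigma)$ and dropping the Dirichlet condition. Extension by zero shows that $f_{\G_N(\sigma)}<0$ in the interior of $A(\sigma)$.

By Lemma \ref{basic}(c), the sets $\M(\G_N(\sigma))$ are bounded away from zero, uniformly in $N$ and in $\sigma$ near $\mathbf 1$. If $A$ is bounded, they are also uniformly bounded above. This follows from Lemma \ref{basic}(c),(d), since every point outside the buds is then free. So case (B) of Lemma \ref{comp} gives:
\begin{itemize}
\item[(i)] For every $\eta>0$, if $N$ is large, then $\M(\G_N(\sigma))$ lies in the $\eta$-neighborhood of $A(\sigma)$, for all $\sigma$ in a fixed neighborhood of $\mathbf 1$.
\end{itemize}
Now let $N\to\infty$, $\sigma\to\mathbf 1$ and $\mu\to c_j$. By the same lemma and \eqref{mult}, the multipliers of ground states of mass $\mu$ on $\G_N(\sigma)$ can only accumulate at multipliers of minimizers of mass $c_j$ on $K_j$. By Proposition \ref{window}(2), there are then disjoint compact intervals $U_j$ centered at $c_j$, and a cube $Q=[1-\rho,1+\rho]^r$, such that:
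\begin{itemize}
\item[(ii)] For large $N$ and $\sigma\in Q$, every ground state on $\G_N(\sigma)$ of mass $\mu\in U_j$ has $\lambda>\omega(\mu)$ if $c_j$ is a left endpoint, and $\lambda<\omega(\mu)$ if it is a right endpoint.
\end{itemize}
We decrease $\rho$ so that Step 1 and (i) apply on $Q$, and $(1\pm2\rho)c_j\in U_j$ for all $j$. We fix $N$ so that (ii) holds, and (i) holds with some $\eta<\rho\min_jc_j$. Then, for every $\sigma\in Q$, the sets $\M(\G_N(\sigma))$ and $A$ coincide outside $\bigcup_jU_j$.

\smallskip\noindent\emph{Step 3: adjusting the endpoints.}
Write $f=f_{\G_N(\sigma)}$, and suppose that $c_j$ is a left endpoint; the other case is symmetric. Let $\mu<\mu'$ be in $U_j$, with $\mu\in\M(\G_N(\sigma))$. By (ii) and \eqref{var}, $f$ is negative just to the right of $\mu$. So its minimum over $[\mu,\mu']$ is negative, and is attained at a mass admitting a ground state. By (ii) and \eqref{var} again, this mass must be $\mu'$. Thus $f(\mu')<0$.

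Since $\M(\G_N(\sigma))$ is closed, it follows that
$$
\M(\G_N(\sigma))\cap U_j=[\gamma_j(\sigma),\infty)\cap U_j,\qquad |\gamma_j(\sigma)-\sigma_jc_j|\le\eta,
$$
for some $\gamma_j(\sigma)$, and that $f<0$ in $U_j$ to the right of $\gamma_j(\sigma)$.

The function $\gamma_j$ is lower semicontinuous, by case (A) of Lemma \ref{comp}. It is upper semicontinuous, because the inequality $f(\mu')<0$ persists under small changes of $\sigma$. On the faces $\sigma_j=1\pm\rho$ of $Q$, the continuous function $\gamma_j-c_j$ has sign $\pm$. By the Poincar\'e--Miranda theorem \cite{Ku}, there is $\sigma\in Q$ with $\gamma_j(\sigma)=c_j$ for all $j$. The graph $\G=\G_N(\sigma)$ has all the required properties.
\end{proof}

The failure of the threshold phenomenon does not rely on a special choice of the lengths.

\begin{cor}
For every $k$ there is a graph with a terminal edge and at least three half-lines such that $\M(\G)$ has at least $k$ components, for all edge lengths in a nonempty open set.
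\end{cor}

\begin{proof}
Apply Theorem \ref{main} to an unbounded set $A$ with $k$ components. Fix one mass in the interior of each component, and one in each gap between consecutive components. At the former, $f_\G<0$, and this persists under small changes of the lengths. At the latter, the absence of ground states persists by case (A) of Lemma \ref{comp}.
\end{proof}

For graphs with at least three half-lines, Theorems \ref{finite} and \ref{main} characterize the sets $\M(\G)$ up to isolated points. We have not determined whether isolated points can be prescribed as well. For graphs with one or two half-lines, our description is limited to large masses.

\end{document}
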